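\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{{\rm\ GeV}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bU}{\overline{U}}

\begin{document}
\title{\bf Uniqueness and Stability of B-Balls in the MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the B-balls found by Enqvist and McDonald along the squark flat directions of the MSSM form a single stable family, without using a thin-wall or thick-wall approximation. For the logarithmic potential, lifted by a superpotential term of any dimension $d\geq4$, there is exactly one B-ball of each charge, and it is the unique minimum of the energy at that charge. Along the whole family $d\log Q/d\log\omega\leq 1-2\omega^2/(|K|m_o^2)$, and the constant is optimal. This follows from an inequality for the slope of $Q(\omega)$ which holds for a wide class of potentials. Uniqueness and stability persist when the logarithm is cut off at a small field $\phi_1$ and a gauge mediated term of any strength is added, provided that the frequency is below the effective mass at $25\phi_1$. For gravity mediation with a weak scale cut-off this includes all charges above $3\times10^8$, and so the whole range expected from an Affleck-Dine condensate. We also bound the B-ball radius, which controls the decay rate.
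\end{abstract}

\section{Introduction}

The flat directions of the Minimal Supersymmetric Standard Model (MSSM) can store a baryon asymmetry in a squark condensate \cite{ad}. If the potential grows more slowly than the square of the field, the condensate can break up into Q-balls \cite{cole}, as Kusenko and Shaposhnikov observed for gauge mediated SUSY breaking \cite{ks}. Enqvist and McDonald \cite{em} showed that gaugino loops have the same effect in gravity mediation. They found B-balls of arbitrarily large charge, estimated that those formed cosmologically have charge above $10^{14}$, and proposed that their late decay is the source of the baryon asymmetry (see also \cite{em2}).

This scenario treats the B-ball as a stable object determined by its charge. The evidence for this comes from limiting cases and numerical solutions. Without the non-renormalizable term there is an exact Gaussian solution \cite{rosen}. With it, Copeland and Tsumagari \cite{ct} verified the stability criterion $dQ/d\omega<0$ \cite{fls} analytically in the thin-wall and thick-wall limits, and numerically for chosen parameters. They also noted that the logarithm is not valid at small fields. We know of no proof which covers the whole family, or a potential with a finite mass at the origin.

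There has been recent progress on the non-relativistic problem, which has the same profile equation. Lewin and Rota Nodari \cite{lrn} conjectured that $N=\int\phi^2$ is monotonic in the frequency when the interaction consists of an attractive power no steeper than $\phi^{10/3}$ and a higher repulsive power. This was proved by Luo \cite{luo} in three dimensions, and by Ricaud \cite{ric} and Hajaiej \cite{haj} in other dimensions. References \cite{luo,haj} also classify the solutions for powers slightly above $10/3$, and \cite{haj} treats mixtures of powers and bounds the possible turning points for steeper ones. A logarithm perturbed by a power is studied at fixed frequency in \cite{yy}.

These results do not decide the stability of B-balls, for two reasons. The relativistic charge is $Q=\omega N$, so the size of $dN/d\omega$ is needed as well as its sign. Moreover, the flat direction potential is not a sum of powers, and once the logarithm is cut off its attractive part starts with $\phi^4$. Such a potential has unstable Q-balls near the mass threshold \cite{pcs}.

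In this letter we deal with both points. We start from the form of the second variation used in \cite{luo,haj} for perturbations which preserve $N$. Extending it to all perturbations gives a sharp bound on the slope of $Q(\omega)$. We then show, with explicit constants, that the destabilizing quartic region is outweighed by the rest of the Q-ball. Finally we apply the result to the squark directions and discuss B-ball decay.

\section{Radiatively corrected flat directions}
\subsection{The scalar potential}

As in \cite{em}, we describe the flat direction by one complex field $\Phi$ and omit the $U(1)$ violating A-term. With $\phi=\sqrt2|\Phi|$ we take $U=U_R+U_N+U_G$, where
\begin{align}
U_R&=\frac{m_o^2}{2}\left[1+K\log\frac{\phi^2+\phi_1^2}{2M_X^2}\right]\phi^2,\nonumber\\
U_N&=\frac{\lambda^2\phi^{2d-2}}{2^{d-1}M_p^{2d-6}}\equiv\frac ks\,\phi^2\left(\frac{\phi}{\phi_o}\right)^{s},\label{pot}\\
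U_G&=\frac12m_G^2\phi_1^2\log\left(1+\frac{\phi^2}{\phi_1^2}\right).\nonumber
\end{align}
Here $K<0$, $k=|K|m_o^2$ and $s=2d-4\geq4$. The $u^cd^cd^c$ direction has $d=6$ and the $u^cu^cd^ce^c$ direction has $d=4$.

The potential of \cite{em} is the case $\phi_1=0$, with $U_G$ absent. A non-zero $\phi_1$ stops the running of the mass at small fields, and $U_G$ is the usual model of gauge mediation, with $m_G\geq0$ arbitrary. We assume that
\begin{equation}\label{range}
|K|\leq0.1,\qquad 200\,\phi_1\leq\phi_o\leq M_X .
\end{equation}
For $\lambda\approx1$ and $m_o\approx100\GeV$, $\phi_o$ is of order $10^{10}\GeV$ for $d=4$ and a few times $10^{14}\GeV$ for $d=6$.

\subsection{A general criterion}

By a Q-ball we mean a solution $\Phi=\phi(r)e^{i\omega t}/\sqrt2$ with $\phi>0$, $\phi'(0)=0$ and $\phi(\infty)=0$. Let $U$ be any potential which is smooth for $\phi>0$, with $U(0)=0$. Write $D=\phi\,d/d\phi$ and define
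\begin{equation}
\mu^2=\frac1\phi\frac{dU}{d\phi},\qquad a=-D\mu^2,\qquad b=4a-3Da .
\end{equation}
Thus $\mu$ is the effective mass and $a$ measures the attraction. We suppose that for some $\phi_1\geq0$:
\begin{itemize}
\item[(i)] $a>0$ for small $\phi$ and for all $0<\phi\leq25\phi_1$, and $a$ and $Da/a$ stay bounded as $\phi\to0$;
\item[(ii)] $Da\leq2a$ for $\phi\leq\phi_1$, while $Da\leq\frac23a$ and $b>0$ for $\phi\geq\phi_1$;
\item[(iii)] $\mu^2\to\infty$ as $\phi\to\infty$, and $0<\omega_-^2<\omega_+^2$, where $\omega_-^2=\inf(2U/\phi^2)$ and $\omega_+^2=\mu^2(25\phi_1)$.
\end{itemize}
If $\phi_1=0$ then $\omega_+=\mu(0^+)$, which may be infinite. Condition (ii) allows an attractive quartic term at small fields.

Let $\chi$ equal $1$, $2\phi_1/\phi-1$ and $0$ in the regions I ($\phi\leq\phi_1$), II ($\phi_1<\phi\leq2\phi_1$) and III ($\phi>2\phi_1$) respectively. Set
\begin{equation}\label{beta}
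\beta=b+\tfrac13\chi a+D(\chi a)=
\begin{cases}
\frac{13}{3}a-2Da&\text{in I},\\[1mm]
a+(3-\chi)(\frac23a-Da)&\text{in II},\\[1mm]
4a-3Da&\text{in III}.
\end{cases}
\end{equation}
This is positive by (i) and (ii). We then define
\begin{equation}\label{kappa}
\kappa=a+\frac12Da+\frac{3(Da)^2}{2\beta},
\end{equation}
which depends only on the potential and is bounded as $\phi\to0$. For a given Q-ball, $\av{F}$ denotes the average of $F(\phi)$ with the weight $r^3\phi|\phi'|\,dr$. We will prove the following.
\begin{itemize}
\item[(a)] {\it For every $\omega\in(\omega_-,\omega_+)$ there is exactly one Q-ball. Its charge is differentiable in $\omega$, $\av\kappa$ is positive, and}
\begin{equation}\label{slope}
\frac{d\log Q}{d\log\omega}\leq1-\frac{4\omega^2}{\av\kappa}.
\end{equation}
\item[(b)] {\it If $\av\kappa<4\omega^2$, the Q-ball is stable: the second variation of the energy at fixed charge is positive, except for translations and phase rotations.}
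\item[(c)] {\it If this holds on the whole interval, there is a finite $Q_1$ such that every charge $Q>Q_1$ is carried by exactly one of these Q-balls. Up to the symmetries, it is the only field configuration of least energy at that charge. If $\omega_+=\infty$ then $Q_1=0$.}
\item[(d)] {\it The potential (\ref{pot}), subject to (\ref{range}), satisfies (i)--(iii) and has $\av\kappa<2\omega^2$ on the whole interval. For $\phi_1=0$ it has $\kappa\leq2k$ and $\omega_+=\infty$.}
\end{itemize}

\section{Q-ball solutions}
\subsection{The profile}

Fix $\omega\in(\omega_-,\omega_+)$, and put $\bU=U-\omega^2\phi^2/2$ and $h=\omega^2-\mu^2$. Primes denote derivatives with respect to $r$, and subscripts $\phi$ those with respect to the field. The equation of motion is
\begin{equation}\label{eom}
\phi''+\frac2r\phi'=\bU_\phi=-h\phi .
\end{equation}
Since $b>0$, we have $Da<0$ at any zero of $a$. So $a$ changes sign exactly once, from positive to negative. At the minimum of $2U/\phi^2$ we have $\mu=\omega_-$. Hence $h$ has exactly two zeros $\phi_b<\phi_t$, both simple. It is positive between them, and $\phi_b>25\phi_1$.

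As $\phi\to0$, either $\mu^2\to\infty$, or $a$ is integrable in $\log\phi$ with a bounded derivative and so tends to zero. In both cases $\bU_{\phi\phi}=\mu^2-a-\omega^2$ exceeds a positive constant at small $\phi$. It grows at most like $|\log\phi|$. By Osgood's criterion, solutions of (\ref{eom}) are therefore determined by their initial data and depend continuously on them, even where $\phi$ vanishes.

Consider any Q-ball. At its maximum $h>0$, so $\phi<\phi_t$. The quantity ${\cal E}=\phi'^2/2-\bU$ decreases to zero and so is positive. At a critical point this gives $\bU<0$, hence $\phi>\phi_b$ and $h>0$. All critical points are then strict maxima, and so $\phi'<0$ for $r>0$. The function $v=r\phi$ obeys $v''=-hv$ and is $o(r)$. It is therefore convex and decreasing wherever $\phi\leq\phi_b$, and $v$ and $v'$ decay exponentially.

We introduce
\[
\sigma=r^2\phi^2,\qquad p=-\frac{\phi'}{\phi},\qquad q=p-\frac1r=-\frac{v'}{v},\qquad y=rp .
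\]
Then $\sigma'=-2q\sigma$, $q'=q^2+h$ and $\sigma q'=v'^2+hv^2$. It follows that
\begin{equation}\label{key}
(\sigma q')'=-\sigma pa,\qquad \sigma q'|_{r=0}=\phi(0)^2,\qquad\sigma q'|_{r=\infty}=0 .
\end{equation}
Going outwards, $\sigma q'$ rises while $a<0$ and then falls. Thus $q'>0$ everywhere. Where $a>0$ we can integrate (\ref{key}) in from infinity to obtain
\begin{equation}\label{Pi}
q'\geq\Pi(\phi)\equiv\frac1{\phi^2}\int_0^\phi a(u)\,u\,du=\frac{2U}{\phi^2}-\mu^2 .
\end{equation}
In this region $Da\leq2a$, so $a(u)\geq a(\phi)u^2/\phi^2$ and $\Pi\geq a/4$. Therefore
\begin{equation}\label{c}
c\equiv6q'-a>0\ \text{ everywhere},\qquad c\geq a/2 .
\end{equation}
At large $r$ we have $p\leq2q$. Equation (\ref{key}) then gives $q'\leq\sup a$, so that $q$, $q'$ and $q''$ are $O(r)$.

Let $N=\int\phi^2d^3r$ and $S=\int|\nabla\phi|^2d^3r$, so that $Q=\omega N$. We will use the standard virial relations
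\begin{equation}\label{virial}
\omega^2N=2\int U\,d^3r+\frac S3,\qquad E=\omega Q+\frac S3,
\end{equation}
and the identity, obtained by integrating by parts,
\begin{equation}\label{parts}
\int_0^\infty\sigma F\,dr=\frac13\int_0^\infty\sigma y\,(2F+DF)\,dr .
\end{equation}
The weight in $\av F$ is $\sigma y\,dr$, and its integral is $3N/8\pi$.

\subsection{The surface of the Q-ball}

If $\phi_1>0$, then $b$ can be negative in region I. To control this we show that the profile is steep there:
\begin{equation}\label{steep}
y\geq3\qquad\text{wherever }\phi\leq2\phi_1 .
\end{equation}
From the definitions,
\begin{equation}\label{yeq}
ry'=y-1+r^2q'=y+r^2p' .
\end{equation}
So $y$ increases whenever $y\geq1$. Define $r_2$ by $\phi(r_2)=2\phi_1$. If (\ref{steep}) fails, then $y<3$ on all of $[0,r_2]$.

On the part of this interval where $a>0$, condition (ii) then gives $(r^2a)'=r(2a-yDa)>0$. Hence $2-r^2a$ changes sign at most once on $[0,r_2]$, from positive to negative. Now $\sigma p'=\sigma q'-\phi^2$ vanishes at $r=0$, and by (\ref{key})
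\[
(\sigma p')'=(2-r^2a)\,p\,\phi^2 .
\]
So the minimum of $\sigma p'$ on $[0,r_2]$ is at an end point. Since $q'>0$, this gives $\sigma p'\geq-4\phi_1^2$.

For $\phi\leq\phi_b$ we have $q>0$, that is $y>1$. There (\ref{yeq}) implies
\[
-\frac{dy}{d\log\phi}=1+\frac{r^2p'}{y}\geq1-\frac{4\phi_1^2}{\phi^2}.
\]
Integrating from $\phi=25\phi_1$ down to $2\phi_1$ gives $y(r_2)>1+\log12.5-\frac12>3$. This contradiction proves (\ref{steep}).

\subsection{The second variation}

Let $L=-\nabla^2+\bU_{\phi\phi}(\phi(r))$, and let $(\,,)$ be the $L^2$ inner product. The essential spectrum of $L$ is positive. Take a smooth radial perturbation $\psi=\phi f$ of compact support. By (\ref{eom}),
\[
(\psi,L\psi)=4\pi\int_0^\infty\sigma\,(f'^2-af^2)\,dr .
\]
We split it into a change of amplitude and a radial displacement,
\[
f=\bar f+f_0,\qquad\bar f=\frac{(\phi,\psi)}{N},\qquad\xi=r\zeta=\frac1\sigma\int_0^r\sigma f_0\,dr ,
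\]
so that $f_0=\xi'-2q\xi$. At the origin $\xi=O(r)$. Outside the support of $\psi$ we have $\sigma\xi=\bar f\int_r^\infty\sigma\,dr$, and $\xi$ and $\xi'$ are bounded at infinity because $q$ is positive and increasing there. All boundary terms below are then $O(r)$ at the origin and exponentially small at infinity. We write $\simeq$ for equality up to a total derivative.

We first treat $f_0$. The result is equivalent to the identity used by Luo \cite{luo} and Hajaiej \cite[Lemma 3.2]{haj}, and is an analogue of the energy principle for stellar pulsations \cite{ledoux}. We derive it in the form we need. Since $f_0'=(\xi''-2q\xi')-2q'\xi$, the terms to be added are $4\sigma q'^2\xi^2$ and
\begin{align*}
\sigma(\xi''-2q\xi')^2&\simeq\sigma\xi''^2+2\sigma q'\xi'^2,\\
-4q'\xi\,(\sigma\xi')'&\simeq4\sigma q'\xi'^2-2(\sigma q'')'\xi^2,\\
-\sigma a(\xi'-2q\xi)^2&\simeq-\sigma a\xi'^2-2\sigma(aq)'\xi^2 .
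\end{align*}
From $q''=2qq'-ap$ and (\ref{key}) we have $(\sigma q'')'=2\sigma q'^2-\sigma(ap)'$. The sum is therefore
\[
\sigma(f_0'^2-af_0^2)\simeq\sigma\left[\xi''^2+c\,\xi'^2+2(a/r)'\xi^2\right].
\]
Next we use $\xi'^2=r^2\zeta'^2+(\xi^2/r)'$ and $(\sigma c)'=-\sigma[p(4a-Da)+2a/r]$, which give
\begin{equation}\label{luo}
\sigma(f_0'^2-af_0^2)\simeq\sigma\left[\xi''^2+c\,r^2\zeta'^2+yb\,\zeta^2\right].
\end{equation}

We now use the $\zeta'^2$ term to compensate for the negative part of $b$. (A completion of the square is used for a different purpose in \cite{haj}.) With $\tau=\chi a\geq0$,
\[
\sigma c\,r^2\zeta'^2\geq2\sigma r\tau\zeta\zeta'-\frac{\sigma\tau^2}{c}\zeta^2\simeq\sigma\left[y(2\tau+D\tau)-3\tau-\frac{\tau^2}{c}\right]\zeta^2 .
\]
By (\ref{c}) and (\ref{steep}), $3\tau+\tau^2/c\leq5\tau\leq\frac53y\tau$. The integral of (\ref{luo}) is thus at least $\int\sigma y\beta\zeta^2dr$, with $\beta$ given by (\ref{beta}).

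The remaining terms involve $\bar f$. Using $\sigma f_0=(\sigma\xi)'$ and (\ref{parts}), they are
\[
-\int\sigma a\,(2\bar ff_0+\bar f^2)\,dr=-\int\sigma y\left[2\bar f\zeta\,Da+\tfrac13\bar f^2(2a+Da)\right]dr .
\]
Completing the square in $\zeta$, we obtain our basic inequality,
\begin{equation}\label{main}
(\psi,L\psi)+\av\kappa\frac{(\phi,\psi)^2}{N}\;\geq\;4\pi\int_0^\infty\sigma y\beta\left(\zeta-\bar f\,\frac{Da}{\beta}\right)^2dr .
\end{equation}
The functions used are dense among radial functions in the form domain of $L$, and $\bar f$ and $\zeta(r)$ are continuous in $\psi$. By Fatou's lemma, (\ref{main}) holds on all of them. In particular $(\psi,L\psi)>0$ for non-zero radial $\psi$ orthogonal to $\phi$.

On the other hand $(r\phi',L\,r\phi')=-S<0$, so $\av\kappa>0$. Any two-dimensional space contains a non-zero vector orthogonal to $\phi$. Hence, on radial functions, $L$ has exactly one negative eigenvalue and no zero mode.

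Let $z=L^{-1}\phi$ and $I=(\phi,z)=(z,Lz)$. Then $I\neq0$, since otherwise $z$ would be orthogonal to $\phi$ with $(z,Lz)=0$. Every radial $\psi$ can thus be written as $\gamma z+\psi_\perp$ with $(\phi,\psi_\perp)=0$, and then $(\psi,L\psi)=\gamma^2I+(\psi_\perp,L\psi_\perp)$. The negative eigenvalue forces $I<0$. Putting $\psi=z$ in (\ref{main}) now gives
\begin{equation}\label{I}
I\leq-N/\av\kappa .
\end{equation}

For any configuration of charge $Q$, the Schwarz inequality gives
\begin{equation}\label{EQ}
E\geq E_Q\equiv\frac{Q^2}{2N}+\int\left(|\nabla\Phi|^2+U\right)d^3r ,
\end{equation}
with equality when $\dot\Phi=i(Q/N)\Phi$. For real perturbations $\psi$ of the profile, the second variation of $E_Q$ is $(\psi,L\psi)+4\omega^2(\phi,\psi)^2/N$. By (\ref{main}) it is positive on radial functions if $\av\kappa<4\omega^2$. At angular momentum one the translation mode $\phi'$ is a nodeless zero mode, and so is the ground state. Higher angular momenta are then strictly positive. Imaginary perturbations are governed by $-\nabla^2-h$, whose ground state is the phase mode $\phi$. This proves (b).

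\subsection{Existence, uniqueness and the slope}

We use the shooting method \cite{cole,kwong}. Let $\phi_\alpha$ solve (\ref{eom}) with $\phi_\alpha(0)=\alpha\in(\phi_b,\phi_t)$. It overshoots if it decreases through zero, and undershoots if it turns round first. Both events are transversal, so both sets are open in $(\alpha,\omega)$. Otherwise $\phi_\alpha$ decreases to $0$ or to $\phi_b$. The latter is impossible, since $a(\phi_b)>0$ would make $r(\phi_\alpha-\phi_b)$ oscillate. The remaining values of $\alpha$ therefore give Q-balls.

For $\alpha$ near $\phi_b$, ${\cal E}$ is negative from the start and the solution undershoots. For $\alpha$ near $\phi_t$, it stays near $\phi_t$ up to a large radius $R$ and afterwards loses only $O(1/R)$ of ${\cal E}$. Since $-\bU(\phi_t)>0$, it overshoots. So a Q-ball exists.

At any Q-ball, $\eta=\partial\phi_\alpha/\partial\alpha$ solves $L\eta=0$ with $\eta(0)=1$. By Sturm's oscillation theorem it has exactly one zero. At large $r$, where $\bU_{\phi\phi}$ exceeds a positive constant, $r\eta$ is negative and concave. It cannot be non-decreasing there, since it would then decay exponentially and give a zero mode. So $r\eta$ and $(r\eta)'$ are both negative at some large $R$.

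For $\tilde\alpha$ near $\alpha$, let $u=r(\phi_{\tilde\alpha}-\phi_\alpha)$. Then $u(R)$ and $u'(R)$ have the sign of $\alpha-\tilde\alpha$. Beyond $R$, $u''$ has the sign of $u$ as long as $\phi_{\tilde\alpha}$ is positive and decreasing, so $|u|$ grows at least linearly. Hence $\phi_{\tilde\alpha}$ overshoots for $\tilde\alpha$ just above $\alpha$, and undershoots for $\tilde\alpha$ just below. Q-balls are thus isolated. The interval between two consecutive ones would be a disjoint union of two non-empty open sets, which is impossible. So the Q-ball is unique.

By the openness of the two sets, $\phi(0)$ is continuous in $\omega$. The exponential tails are locally uniform, so the profile is also continuous in $L^2$. Let $\tilde\phi$ be the profile at a nearby frequency $\tilde\omega$. The quotient $\tilde z=(\tilde\phi-\phi)/(\tilde\omega^2-\omega^2)$ solves $(-\nabla^2+V)\tilde z=\tilde\phi$, where $V$ is the difference quotient of $\bU_\phi$ between the two profiles. As $\tilde\omega\to\omega$, $V$ tends locally uniformly to $\bU_{\phi\phi}$, and it exceeds a positive constant outside a fixed ball $B$. Multiplying the equation by $\tilde z$ gives
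\[
\|\tilde z\|_{H^1}\leq C\left(1+\|\tilde z\|_{L^2(B)}\right).
\]
If the right-hand side were unbounded, a normalized subsequence would converge to a radial zero mode of $L$. So $\tilde z$ is bounded and converges weakly to $z$. Therefore, by (\ref{I}),
\begin{equation}\label{dN}
\frac{dN}{d\omega^2}=2I\leq-\frac{2N}{\av\kappa}.
\end{equation}
With $Q=\omega N$ this is (\ref{slope}), which completes the proof of (a).

\subsection{The minimum of the energy}

We adapt Coleman's existence argument \cite{cole}. Let $e(Q)$ be the infimum of $E_Q$. Dilating a trial field shows that $e(Q)/Q$ does not increase with $Q$, and thin-wall trial fields show that it tends to $\omega_-$. So $e(Q)<\omega_+Q$ for all $Q$ above some $Q_1$, with $Q_1=0$ if $\omega_+=\infty$.

For such a $Q$, choose $\Lambda$ between $e/Q$ and $\omega_+$, and write
\[
E_Q=\frac{Q^2}{2N}+\frac{\Lambda^2N}{2}+W,\qquad W=\int\left(\tfrac12|\nabla\phi|^2+U-\tfrac12\Lambda^2\phi^2\right)d^3r .
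\]
By rearrangement we may take a minimizing sequence which is real, radial and decreasing. It is bounded in $H^1$, since $U\geq\omega_-^2\phi^2/2$. Along a subsequence it has a weak limit $\phi$, and its values of $N$ tend to some $N_\infty\geq N[\phi]$. The sequence is bounded by $Cr^{-3/2}$, so the integrand of $W$ is non-negative outside a fixed ball. Fatou's lemma and local compactness give
\[
e\geq\frac{Q^2}{2N_\infty}+\frac{\Lambda^2N_\infty}{2}+W[\phi]\geq\Lambda Q+W[\phi].
\]
Hence $W[\phi]<0$. Dilating $\phi$ by $\rho=(N_\infty/N[\phi])^{1/3}$ raises $N$ to $N_\infty$, and the new value of $W$ is at most $\rho^3W[\phi]$. If $\rho>1$ this would give an energy below $e$. So $\rho=1$ and $\phi$ is a minimizer.

It solves (\ref{eom}) for $r>0$, with $\omega=Q/N$. It is regular at the origin, because $h<0$ at large fields and a singularity would then make $S$ infinite. It is positive by uniqueness for the initial value problem. Thus it is a Q-ball, and (\ref{virial}) gives $\omega_-<\omega<e/Q<\omega_+$. When $Q(\omega)$ is strictly decreasing there is only one such Q-ball.

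For any other minimizer, $\sqrt2|\Phi|$ rearranges to this profile with no change in gradient energy. If the rearranged function has non-zero gradient for $r>0$, such an equality holds only for its translates \cite{bz}. Equality in $|\nabla\Phi|\geq|\nabla|\Phi||$ and in (\ref{EQ}) then fixes the phase and $\dot\Phi$. This proves (c).

\subsection{The $u^cd^cd^c$ and $u^cu^cd^ce^c$ directions}

It remains to prove (d). Let $x=\phi^2/\phi_1^2$ and $\nu=Da/a$. The three terms of (\ref{pot}) have
\begin{align*}
a_R&=2k\left[1-\frac1{(1+x)^2}\right],&\nu_R&=\frac{4}{(1+x)(2+x)},\\
a_N&=-w\equiv-k(s+2)(\phi/\phi_o)^s,&\nu_N&=s,\\
a_G&=\left(1-\frac{\nu_G}{2}\right)\mu_G^2,&\nu_G&=2\,\frac{1-x}{1+x},
\end{align*}
where $\mu_G^2=m_G^2/(1+x)$. For $\phi_1=0$ we simply have $a_R=2k$ and $\nu_R=0$. Each term satisfies (ii) separately. Since $a_R\geq\frac32k\min(1,x)$ and $(s+2)2^{-s}\leq\frac38$, the total $a$ is positive for $\phi\leq\phi_o/2$. This gives (i).

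By (\ref{range}), the logarithm in $U_R$ is at most $\max(0,\log(\phi^2/\phi_o^2))$, which is at most $(2/s)(\phi/\phi_o)^s$. Therefore
\begin{equation}\label{floor}
2(U_R+U_N)\geq m_o^2\phi^2 ,
\end{equation}
and $\omega_-\geq m_o$. If $\phi_1=0$ then $\omega_+=\infty$. Otherwise, with $m_1^2=m_o^2+k\log(2M_X^2/\phi_1^2)$,
\begin{equation}\label{omplus}
\omega_+^2\geq m_1^2-7.44\,k+m_G^2/626 .
\end{equation}
At $\phi=200\phi_1$ we have $2U/\phi^2\leq m_1^2-10k+m_G^2/3000$, which is smaller. This gives (iii).

The function $\beta$ is linear in the potential and positive for each term. By the Schwarz inequality applied to (\ref{kappa}), $\kappa\leq\kappa_R+\kappa_N+\kappa_G$. We bound these in turn.

In region III, $\kappa_N=-w(s-4)/(3s-4)\leq0$. In regions I and II, $\beta_N\geq(2s-\frac{13}{3})w\geq\frac34sw$, so $\kappa_N\leq2sw<k$.

For $\phi_1=0$, $\kappa_R=2k$. Otherwise, in regions II and III we have $\beta_R\geq a_R$ and $\nu_R\leq\frac23$, so $\kappa_R\leq4k$. In region I we have $a_R\leq\frac32k$, $Da_R=8kx/(1+x)^3\leq\frac{32}{27}k$ and $Da_R/\beta_R\leq6$, so $\kappa_R\leq13k$.

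For the gauge mediated term,
\[
\frac{\kappa_G}{\mu_G^2}=1-\frac{\nu_G^2}{4}+\frac34\nu_G^2(2-\nu_G)\frac{a_G}{\beta_G}.
\]
In regions I and III, $\beta_G\geq\frac32(2-\nu_G)a_G$ and $|\nu_G|\leq2$. In region II, $\beta_G\geq(2-\nu_G)a_G$ and $|\nu_G|\leq\frac65$. In each case $\kappa_G\leq2\mu_G^2$.

Thus $\kappa\leq2\mu_G^2+14k$. Equation (\ref{parts}) gives $2\int U_G\,d^3r=N\av{\mu_G^2}$, so (\ref{virial}) and (\ref{floor}) give $\omega^2>\av{\mu_G^2}+m_o^2$. As $14k<2m_o^2$, we conclude that $\av\kappa<2\omega^2$. This proves (d), and shows that $d\log Q/d\log\omega<-1$ for any strength of gauge mediation.

For the potential of \cite{em} we have the stronger bound $\kappa\leq2k$. There is exactly one B-ball for every $Q>0$, and
\begin{equation}\label{sharp}
\frac{d\log Q}{d\log\omega}\leq1-\frac{2\omega^2}{|K|m_o^2}
\end{equation}
for all $d\geq4$. The right-hand side is the thick-wall approximation of \cite{ct}, which is thus a bound valid at every charge.

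The constant in (\ref{sharp}) cannot be improved. Multiplying (\ref{eom}) by $\phi$ and dropping the repulsive term gives $S\leq k\int\phi^2\log\phi^2\,d^3r+(\omega^2+C)N$. The logarithmic Sobolev inequality \cite{ll} states that $k\int\phi^2\log\phi^2\,d^3r\leq S+kN\log N+C'N$. Here $C$ and $C'$ do not depend on $\omega$. So $\log N\geq-\omega^2/k-{\rm const}$, which excludes any faster decrease as $\omega\to\infty$.

\section{Q-ball cosmology}
\subsection{The range of charges}

We now take $m_G=0$ and $\phi_1>0$, and bound $Q_1$. Consider the trial field $\phi=200\phi_1e^{-kr^2/2}$. It has $N=4\times10^4\pi^{3/2}\phi_1^2k^{-3/2}$ and $S=3kN/2$. Using $\log(1+x)\geq\log x$ and $200\phi_1\leq\phi_o$,
\[
\Omega^2\equiv\frac1N\left(S+2\int U\,d^3r\right)\leq m_1^2-k\left[2\log200-3-\frac2s\left(1+\frac s2\right)^{-3/2}\right].
\]
The bracket exceeds $7.49$, so $\Omega<\omega_+$ by (\ref{omplus}). At $Q=\Omega N$ the trial field has $E_Q=\Omega Q$. We may therefore take
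\begin{equation}
Q_1=2.3\times10^5\,\frac{m_1\phi_1^2}{|K|^{3/2}m_o^3}.
\end{equation}
For $\phi_1=m_o=100\GeV$, $M_X=2\times10^{16}\GeV$ and $0.01\leq|K|\leq0.1$, this is less than $3\times10^8$. The charges expected from the condensate are above $10^{14}$ \cite{em}.

A B-ball which loses charge slowly thus has a single continuous family of ground states to follow. It meets no instability and no competing configuration until its charge has fallen by more than five orders of magnitude.

\subsection{Radius and decay}

The decay rate depends on the radius $R$ at which the field falls to a value $\phi_*$, of the order of $\omega$ divided by the coupling to the decay products \cite{ky}. We take $\phi_*\geq2\phi_1$. For $2\phi_1\leq\phi\leq\phi_o/2$, equation (\ref{Pi}) gives
\[
q'\geq k\left[\frac{x}{1+x}-\left(\frac{\phi}{\phi_o}\right)^s\right]>0.7k\equiv\ell^{-2}.
\]
Since the profile decreases, $\phi(r)^2\leq3N/4\pi r^3$. So $\phi\leq\phi_o/2$ beyond $r_h=(3N/\pi\phi_o^2)^{1/3}$.

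Let $r_a=r_h+2\ell$ and suppose that $R>r_a$. From $q(r_h+\ell)>-1/\ell$ we obtain $p>q\geq(r-r_a)/\ell^2$ on $[r_a,R]$. Hence $\phi_*^2\leq\phi(r_a)^2e^{-(R-r_a)^2/\ell^2}$. Using $\phi(r_a)^2\leq3N/32\pi\ell^3$ and $N\leq Q/m_o$, we find in all cases
\begin{equation}\label{radius}
R\leq\left(\frac{3Q}{\pi m_o\phi_o^2}\right)^{1/3}+\ell\left[2+\log_+^{1/2}\frac{3Q}{32\pi m_o\ell^3\phi_*^2}\right],
\end{equation}
where $\log_+$ is the positive part of the logarithm. The two terms have the thin-wall and thick-wall forms respectively, and the bound holds throughout the crossover.

To estimate a decay temperature we need one physical assumption, which we do not prove. This is the Pauli blocking limit $|dQ/dt|\leq n\omega^3R^2/48\pi$ for decay to $n$ fermion channels \cite{ccgm}. Since $\omega<m_1$, losing half of the charge then takes a time of at least $24\pi Q/(nm_1^3R^2)$, with $R$ given by (\ref{radius}).

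As an example, take the $d=6$ direction with the parameters above, $|K|=0.01$, $\phi_*=200\GeV$ and $Q=10^{20}$. Then $m_1\approx129\GeV$ and $R\leq0.94\GeV^{-1}$. With $H=17T^2/M_p$, as in \cite{em}, half of the charge survives down to $T\approx10\sqrt n\GeV$ or below.

\section{Conclusions}

We have proved that the B-balls of the gravity mediated MSSM potential are unique and stable at every charge, and that they obey the optimal bound (\ref{sharp}). Uniqueness and stability survive a cut-off of the logarithm and the addition of a gauge mediated term, for all frequencies below $\mu(25\phi_1)$. In gravity mediation this includes all the charges relevant to B-ball baryogenesis. The inequality (\ref{slope}) is not specific to these models, and reduces the stability of Q-balls in other potentials obeying (i)--(iii) to a bound on the function $\kappa$.

Several questions remain. For $\phi_1>0$ we have not classified the solutions with $\omega\geq\omega_+$, among which are the unstable ones near threshold. Stability here refers to the energy of the classical one-field theory, and we have not included the A-term, the other MSSM scalars or the thermal plasma. Our conditions also exclude the L-balls of the $H_uL$ direction, whose mass squared changes sign. Finally, the fraction of the condensate's charge which ends up in B-balls is a dynamical question, which energy minimization does not answer.

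\begin{thebibliography}{99}
\bibitem{ad} I. Affleck and M. Dine, Nucl. Phys. B249 (1985) 361; M. Dine, L. Randall and S. Thomas, Nucl. Phys. B458 (1996) 291.
\bibitem{cole} S. Coleman, Nucl. Phys. B262 (1985) 263.
\bibitem{ks} A. Kusenko and M. Shaposhnikov, Phys. Lett. B418 (1998) 46.
\bibitem{em} K. Enqvist and J. McDonald, Phys. Lett. B425 (1998) 309, hep-ph/9711514.
\bibitem{em2} K. Enqvist and J. McDonald, Nucl. Phys. B538 (1999) 321, hep-ph/9803380.
\bibitem{rosen} G. Rosen, Phys. Rev. 183 (1969) 1186; I. Bialynicki-Birula and J. Mycielski, Ann. Phys. 100 (1976) 62.
\bibitem{ct} E. J. Copeland and M. I. Tsumagari, {\it Q-balls in flat potentials}, arXiv:0905.0125.
\bibitem{fls} R. Friedberg, T. D. Lee and A. Sirlin, Phys. Rev. D13 (1976) 2739; M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. 74 (1987) 160.
\bibitem{lrn} M. Lewin and S. Rota Nodari, {\it The double-power nonlinear Schr\"odinger equation and its generalizations}, arXiv:2006.02809.
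\bibitem{luo} H. Luo, {\it Uniqueness of positive normalized solutions for the double-power nonlinear Schr\"odinger equation in $\mathbb R^3$}, arXiv:2611.38524.
\bibitem{ric} J. Ricaud, {\it The double-power nonlinear Schr\"odinger equation: strict mass monotonicity up to the mass-critical exponent}, arXiv:2612.22830.
\bibitem{haj} H. Hajaiej, {\it Around the conjecture of Lewin and Rota Nodari}, arXiv:2612.31848.
\bibitem{yy} J. Yan and B. You, {\it Ground states of a logarithmic Schr\"odinger equation with a power perturbation in $\mathbb R^N$}, arXiv:2610.17766.
\bibitem{pcs} F. Paccetti Correia and M. G. Schmidt, {\it Q-balls: some analytical results}, hep-th/0103189.
\bibitem{ledoux} P. Ledoux and C. L. Pekeris, Ap. J. 94 (1941) 124.
\bibitem{kwong} M. K. Kwong, Arch. Rational Mech. Anal. 105 (1989) 243; K. McLeod, Trans. Amer. Math. Soc. 339 (1993) 495. For uniqueness at fixed frequency see also J. Serrin and M. Tang, Indiana Univ. Math. J. 49 (2000) 897.
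\bibitem{bz} J. E. Brothers and W. P. Ziemer, J. Reine Angew. Math. 384 (1988) 153.
\bibitem{ll} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (AMS, 2001), Theorem 8.14.
\bibitem{ky} M. Kawasaki and M. Yamada, Phys. Rev. D87 (2013) 023517.
\bibitem{ccgm} A. Cohen, S. Coleman, H. Georgi and A. Manohar, Nucl. Phys. B272 (1986) 301.
\end{thebibliography}

\end{document}
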